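\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\ $\Box$\par\vspace{2ex}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Hyperelliptic integrals of the first kind in genus two:\\
an elementary proof of their non-oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a real quintic with distinct critical values and let
$\delta(h)\subset\{y^2+P(x)=h\}$, $h_c<h<h_s$, be an exceptional family of
ovals. Gavrilov and Iliev proved that a nontrivial integral
$$I(h)=\int_{\delta(h)}\frac{(\alpha_0+\alpha_1x)\,dx}{y},
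\qquad \alpha_0,\alpha_1\in\R,$$
has at most one zero in $\C\setminus[h_s,\infty)$, counted with multiplicity.
We give a short proof which uses only functions of one complex variable.
Its main step is the argument principle for a Schwarz--Christoffel integral
whose boundary values reduce to a rectangle or a triangle.
\end{abstract}

\section{Introduction}

Consider a polynomial Hamiltonian $H$, a continuous family of ovals
$\delta(h)\subset\{H=h\}$ and a polynomial one-form $\omega$. To first order
in $\varepsilon$, the limit cycles of $dH+\varepsilon\omega=0$ which are born
from these ovals are governed by the zeros of $\int_{\delta(h)}\omega$.
Counting such zeros is the weakened 16th Hilbert problem. The best possible
answer for a real vector space of integrals is that it is {\it Chebyshev}:
every nonzero element has fewer zeros, counted with multiplicity, than the
dimension of the space. Petrov \cite{petrov} found this property for spaces
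of elliptic integrals, and Arnold \cite[Problem 7]{arnold} asked about
hyperelliptic integrals of the first kind.

Gavrilov and Iliev \cite{gi} showed that the answer is negative in general.
Their main theorem says that it is positive, even in a cut complex plane, for
$H=y^2+P(x)$, $\deg P=5$, and for the families of ovals which they called
exceptional. The space in question is spanned by
\begin{equation}\label{I}
I_0(h)=\int_{\delta(h)}\frac{dx}{y},\qquad
I_1(h)=\int_{\delta(h)}\frac{x\,dx}{y}.
\end{equation}
Their proof classifies the exceptional families by Dynkin diagrams. To show
that $I_0\neq0$, it studies the curve $\Im P=0$ in several regions of the
parameter space and uses the monodromy at infinity. To show that $I_1/I_0$ is
not real on the cut, it uses the Riemann bilinear relations, the
irreducibility of the theta divisor and, on a singular fiber, a reciprocity
law.

Zeros on the real interval of ovals can often be counted by the criteria of
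Li and Zhang \cite{lz} and of Grau, Ma\~nosas and Villadelprat \cite{gmv};
see also Liu and Xiao \cite{lx} for the forms $y\,dx$, $xy\,dx$, and Wang,
Wang and Xiao \cite{wwx} for (\ref{I}) with certain degenerate quintics.
For the theorem in the cut plane we know of no proof other than the original
one.

Below we prove that theorem in full (Theorem \ref{main}) without any of the
tools just listed. Abel's inversion formula shows, straight from the
definition of an exceptional family, that on the cut our integrals are taken
from a root of $h-P$ in the lower half-plane to the largest real root. One
elementary lemma on such integrals (Lemma \ref{key}) then gives both
non-vanishing statements. The open mapping theorem and the Poisson formula
do the rest.

The plan of controlling $I_0$ and then $\Im(I_1/I_0)$ on the cut is taken from
\cite{gi} and goes back to Petrov. The substitution $P(x)=X^2$ is classical
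and is used near the center in \cite{gi}. Abel's formula is the usual way to
recover the width of a potential well from the period \cite[\S12]{ll}; for
a related reduction of hyperelliptic integrals to algebraic functions see
\cite{gp}. Lemma \ref{key} was suggested by Haupt's obstruction
\cite{haupt,kap} on the periods of a holomorphic differential, which rests on
the absence of degree one maps from a curve of genus two to a torus. No
result of these papers is needed in the proof.

\section{The normal form and the Morse coordinate}

Let $H=y^2+P(x)$, where $P$ is a real quintic with four distinct critical
values; in particular its critical points are nondegenerate. Let
$\delta(h)$, $h\in\Sigma=(h_c,h_s)$, be a family of ovals which begins at a
center $(x_c,0)$ and ends at a homoclinic loop through a saddle $(x_s,0)$.
Put $\D=\C\setminus[h_s,\infty)$. The following notion comes from \cite{gi}.

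\begin{definition}
{\em The family $\{\delta(h)\}$ is {\em exceptional} if the integral over
$\delta(h)$ of each polynomial one-form continues analytically from $\Sigma$
to a sector $-\varepsilon<\arg(h-h_s)<2\pi+\varepsilon$, $\varepsilon>0$.}
\end{definition}

We assume this throughout Sections 2--4. Since
$I_k=2\frac{d}{dh}\int_{\delta(h)}x^ky\,dx$, the functions (\ref{I}) are
holomorphic in $\D$ and continue across each edge of the cut $(h_s,\infty)$.

Affine changes of $x$ and $h$ and a rescaling of $y$ do not affect the
problem. So we may suppose that {\it $P$ has a positive leading coefficient
and $\Sigma=(0,1)$}. Let $[a(h),b(h)]$ be the projection of $\delta(h)$ to
the $x$-axis. Here and below $\ell$ denotes a nonzero real polynomial of
degree at most one, and
$$J_\ell(h)=\int_{a(h)}^{b(h)}\frac{\ell(x)\,dx}{\sqrt{h-P(x)}},
\qquad\text{so that}\quad I_0=2J_1,\quad I_1=2J_x.$$
Let $x=\varphi(X)$, $-1\le X\le1$, be the increasing solution of
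\begin{equation}\label{morse}
P(\varphi(X))=X^2,\qquad\varphi(0)=x_c.
\end{equation}
It is analytic on $(-1,1)$, with $\varphi'>0$. For $h=\rho^2$, $0<\rho<1$,
we have $a(h)=\varphi(-\rho)$, $b(h)=\varphi(\rho)$ and
\begin{equation}\label{rep}
J_\ell(\rho^2)=\int_{-1}^1\frac{g(\rho s)\,ds}{\sqrt{1-s^2}},
\qquad g=\ell(\varphi)\,\varphi'.
\end{equation}
Denote by $L$ the open lower half-plane.

\begin{proposition}\label{phi}
{\em(i)} The function $\varphi$ is holomorphic in
$W=\C\setminus(-\infty,-1]$ and continues across each edge of
$(-\infty,-1)$. Near $X=-1$ it is a convergent series in $\sqrt{X+1}$,
\begin{equation}\label{puiseux}
\varphi(X)=x_s+\kappa\sqrt{X+1}+\cdots,\qquad\kappa>0.
\end{equation}
{\em(ii)} For $\rho>1$, the numbers $a=\varphi(-\rho-i0)$ and
$b=\varphi(\rho)$ are simple roots of $\rho^2-P$. The root $a$ lies in $L$,
while $b$ is the largest real root and $b>x_s$.
\end{proposition}
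\begin{proof}
Take $\ell=kx^{k-1}$, $k=1,2$. The substitution $t=P(x)$ gives
$J_\ell(h)=\int_0^h(b^k-a^k)'(t)\,(h-t)^{-1/2}dt$. By Abel's inversion
formula, that is, by Fubini's theorem and
$\int_t^h[(h-\tau)(\tau-t)]^{-1/2}d\tau=\pi$,
$$\varphi(\rho)^k-\varphi(-\rho)^k
=\frac1\pi\int_0^{\rho^2}\frac{J_\ell(t)\,dt}{\sqrt{\rho^2-t}}
=\frac\rho\pi\int_0^1\frac{J_\ell(\rho^2s)\,ds}{\sqrt{1-s}}.$$
The last expression is holomorphic for $\rho^2\in\D$, that is, off the rays
$(-\infty,-1]$ and $[1,\infty)$. Bending the path in the middle expression
away from $t=1$, we see that it continues across each edge of the open rays.
Call these two functions $u_1,u_2$. Then $\varphi=\frac12(u_1+u_2/u_1)$
continues meromorphically in the same way, and (\ref{morse}) rules out poles.

Exactly one of $\varphi(\pm1)$ is a critical point of $P$, because the
critical values are distinct. At the other end of $[-1,1]$ the function
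$\varphi$ is holomorphic and real. Hence it is real along the whole ray
starting there, and holomorphic across it by reflection. The identity
\begin{equation}\label{der}
P'(\varphi)\,\varphi'=2X
\end{equation}
shows that $\varphi$ increases on this ray, and $P(\varphi)\to+\infty$ along
it. As $P(-\infty)=-\infty$, the ray must be $[1,\infty)$. Therefore
$\varphi$ is holomorphic in $W$ and $\varphi(-1)=x_s$, and (\ref{puiseux})
follows from $P''(x_s)<0$. We also obtain $P'>0$ on $(x_c,\infty)$, which
proves the assertions about $b$.

By (\ref{morse}), $\varphi$ takes no real value in the open third quadrant.
Since $\varphi'>0$ on $(-1,0)$, it maps this quadrant into $L$, so
$\Im a\le0$. The root $a$ is simple by (\ref{der}). A root which stays simple
in a continuous family of real polynomials is either always real or never
real. As $\rho\downarrow1$, the root $a$ tends to $x_s$, where $P$ has the
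local maximum $1<\rho^2$. So $a$ is never real.
\end{proof}

\section{The integrals in a complex domain}

Write $J_\ell^+$ for the values of $J_\ell$ on the upper edge of the cut.
Those on the lower edge are their complex conjugates.

\begin{lemma}\label{bdry}
{\em(i)} $J_\ell(h)\to0$ as $h\to\infty$ in $\D$.

\noindent{\em(ii)} If $\ell(x_s)>0$, then $\Re J_\ell(h)\to+\infty$ as
$h\to1$ in $\D$.

\noindent{\em(iii)} For $h=\rho^2$, $\rho>1$, and $a,b$ as in Proposition
{\em\ref{phi}(ii)},
$$J_\ell^+(h)=\int_\gamma\frac{\ell(x)\,dx}{\sqrt{h-P(x)}},$$
where $\gamma$ runs in $L$ from $a$ to $x_s$ and then along $[x_s,b]$. Between
the ends of $\gamma$, both $h-P$ and its square root are positive.
\end{lemma}
\begin{proof}
By Proposition \ref{phi}, formula (\ref{rep}) holds whenever $\rho^2\in\D$.
From (\ref{puiseux}) we get
\begin{equation}\label{g}
g(X)=\tfrac12\kappa\,\ell(x_s)(X+1)^{-1/2}+O(1),\qquad X\to-1.
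\end{equation}
At infinity, (\ref{morse}) and (\ref{der}) give $|\varphi|\asymp|X|^{2/5}$
and $\varphi'=O(|X|^{-3/5})$, so $g=O(|X|^{-1/5})$. Thus
$|g(X)|\le C(|X+1|^{-1/2}+|X+1|^{-1/5})$ in $W$, and
\begin{equation}\label{maj}
|g(\rho s)|\le C\bigl|\,|\rho s|-1\bigr|^{-1/2}
+C\bigl|\,|\rho s|-1\bigr|^{-1/5}.
\end{equation}
Integrating separately over $|s|\le\frac12$ and $|s|\ge\frac12$, we find
$J_\ell(\rho^2)=O(|\rho|^{-1/5})$ for large $|\rho|$, which is (i).

If $\ell(x_s)>0$, then by (\ref{g}) $\Re g$ is bounded below on bounded
subsets of $W$. Fatou's lemma yields
$$\liminf_{\rho\to1}\Re J_\ell(\rho^2)\ge
\int_{-1}^1\frac{g(s)\,ds}{\sqrt{1-s^2}}=+\infty,$$
which is (ii). For (iii), replace $\rho$ in (\ref{rep}) by $\rho e^{i\theta}$
and let $\theta\downarrow0$. The convergence is dominated, by (\ref{maj}),
and the limit is the stated integral along $x=\varphi(X-i0)$,
$-\rho\le X\le\rho$. On this path $h-P=\rho^2-X^2$.
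\end{proof}

The next lemma is the heart of the proof. It holds for any quintic with a
path of this kind.

\begin{lemma}\label{key}
Let $f$ be a real quintic with a negative leading coefficient. Suppose that
its largest real root $b$ is simple and that $a\in L$ is a simple root. Let
$\gamma$ run in $L$ from $a$ to a real point to the left of $b$ and then
along $\R$ to $b$, with $f>0$ between its ends. Taking positive square roots,
put
$$J=\int_\gamma\frac{\ell\,dx}{\sqrt f},\qquad
B=\int_b^\infty\frac{\ell\,dx}{\sqrt{-f}}.$$
If $B\ge0$, then $J\notin(-\infty,0]$. In particular, as $\ell$ may be
replaced by $-\ell$, one always has $J\ne0$.
\end{lemma}
\begin{proof}
Suppose that $B\ge0$ and that $J$ is real, $J\le0$. Continue
$$\Phi(x)=\int_a^x\frac{\ell\,dx}{\sqrt f}$$
along $\gamma$ and then along $\R$ in both directions, passing below the real
roots of $f$. The integral converges at infinity. The point $\Phi(x)$ moves
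on a horizontal line where $f>0$ and on a vertical line where $f<0$, and
$$\Phi(b)=J,\qquad\Phi(+\infty)=J-iB.$$
We shall find an even entire function $E$ and a polygon $Q$ such that
\begin{itemize}
\item[$(*)$] $E\circ\Phi$ is single-valued and holomorphic in $L$, and the
closed curves $E(\Phi(\R))$ and $E(\partial Q)$ have the same winding number
about almost every point.
\end{itemize}
For this purpose a path on a line may be replaced by the segment joining its
ends. Also, if $\xi$ is real, the broken line $\xi\to J\to J-iB$ may be
replaced by $\xi\to-J\to-J+iB$. Indeed, $E$ is even, so it maps the two
vertical segments to the same path, and it maps $[-J,J]$ to a path traversed
forth and back.

Apart from $a,\bar a,b$, the quintic has two more roots. This leaves two
cases.

\vspace{1ex}
{\it Case 1: the roots are real, $r_1\le r_2<b$.} The only branch point in
$L$ is $a$, and $\Phi$ changes sign on going around it. Thus $\Phi^2$ is
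holomorphic in $L$, and $\Phi(-\infty)=-\Phi(+\infty)=-J+iB$. The number
$\xi=\Phi(r_2)$ is real, and $\Phi(\R)$ reduces to
$$-J+iB\ \to\ \xi+iB\ \to\ \xi\ \to\ J\ \to\ J-iB.$$
Hence $(*)$ holds for $E(z)=z^2$ and the rectangle
$$\partial Q:\quad\xi\ \to\ -J\ \to\ -J+iB\ \to\ \xi+iB\ \to\ \xi.$$
If $r_1=r_2$ is a pole of the integrand, remove from $L$ a small half-disc
around it, and let $\xi$ be the value of $\Phi$ at the right end of the
semicircle. The residue is real, so $\Phi$ maps the semicircle into one of
the half-planes $\pm\Re z>1$, where its image can be straightened. Then $(*)$
holds for almost every point of the unit disc, which is all we shall use.

\vspace{1ex}
{\it Case 2: the roots are $r\in L$ and $\bar r$.} Now $\xi=\Phi(-\infty)$
is real and $\Phi(\R)$ reduces to $\xi\to J\to J-iB$. Put
$$T=\int_\R\frac{\ell\,dx}{\sqrt f}=(J-\xi)-iB.$$
Then $T\ne0$, because $\ell$ keeps its sign on at least one of
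$(-\infty,b)$ and $(b,\infty)$. Contracting the contour onto the segment
$[a,r]$ gives $T=\pm2\int_a^r\ell\,dx/\sqrt f$, so the branches of $\Phi$ in
$L$ are $\pm\Phi+kT$, $k\in\Z$. Hence $(*)$ holds for $E(z)=\cos(2\pi z/T)$
and the triangle
$$\partial Q:\quad\xi\ \to\ -J\ \to\ -J+iB\ \to\ \xi.$$
The last side contributes nothing, since its midpoint is $-T/2$ and
$E(-T-z)=E(z)$.

\vspace{1ex}
In both cases choose a small generic $\zeta$ with $\Re\zeta<0<\Im\zeta$, and
with $\Im\zeta<B$ if $B>0$. The nonconstant function $E\circ\Phi$ equals
$E(0)$ at $a$, so it takes the value $E(\zeta)$ in $L$. The real axis bounds
$L$ clockwise. By the argument principle and $(*)$, the curve $E(\partial Q)$
winds clockwise about $E(\zeta)$ a positive number of times. By the argument
principle for $E$, the polygon $Q$ is then nondegenerate, is oriented
clockwise, and contains a solution of $E(z)=E(\zeta)$. The orientation forces
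$B>0$ and $\xi>-J$, so that
$$Q\subset\{z:\ -J\le\Re z\le\xi,\quad 0\le\Im z\le B\}.$$
But the only solutions in the strip $0\le\Im z\le B$ are $\zeta$ and, in
Case 2, $-\zeta-T$. Since $J\le0$,
$$\Re\zeta<0\le-J,\qquad\Re(-\zeta-T)=\xi-J-\Re\zeta>\xi.$$
Neither point lies in $Q$, a contradiction.
\end{proof}

\begin{proposition}\label{omit}
{\em(i)} For every $\ell$, the function $J_\ell^+$ has no zeros on
$(1,\infty)$.

\noindent{\em(ii)} If $\ell>0$ on $[x_s,\infty)$, then $J_\ell$ takes no value
from $(-\infty,0]$ in $\D$.
\end{proposition}
\begin{proof}
By Proposition \ref{phi} and Lemma \ref{bdry}(iii), Lemma \ref{key} applies
to $f=h-P$ for all $h>1$, with $J=J_\ell^+(h)$. This gives (i). In (ii) we
have $B>0$, because $b>x_s$. So $J_\ell$ avoids $(-\infty,0]$ on both edges
of the cut. For $w<0$, the set
$$K=\{h\in\D:\ J_\ell(h)\in(-\infty,w]\}$$
therefore does not accumulate on $(1,\infty)$, and by Lemma \ref{bdry} it
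does not accumulate at $1$ or $\infty$. Thus $K$ is compact. If it were not
empty, $J_\ell$ would attain a least value on $K$, which is impossible for an
open mapping. So $J_\ell$ omits all negative numbers and, being open, it
omits $0$ as well.
\end{proof}

\section{The Chebyshev property}

\begin{theorem}[Gavrilov and Iliev]\label{main}
Let $P$ be a real quintic with four distinct critical values and let
$\{\delta(h)\}$, $h\in\Sigma$, be an exceptional family of ovals of
$y^2+P(x)$. For real $(\alpha_0,\alpha_1)\ne(0,0)$, the function
$\alpha_0I_0+\alpha_1I_1$ has at most one zero in $\D$, counted with
multiplicity. In other words, the real span of $I_0,I_1$ is Chebyshev in
$\D$, and in particular in $\Sigma$.
\end{theorem}
\begin{proof}
By Proposition \ref{omit}(ii), $I_0=2J_1$ has no zeros in $\D$. Fix $c<x_s$
and put $F=I_1/I_0-c$. We must show that $F$ takes each real value at most
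once, counted with multiplicity. For real $t$,
$$F+t=\frac{J_{x-c+t}}{J_1}.$$
Proposition \ref{omit}(ii), applied with $t\ge0$, shows that $F$ omits
$(-\infty,0]$ in $\D$. Hence $\theta=\arg F\in(-\pi,\pi)$ is a bounded
harmonic function in the upper half-plane. It vanishes on $(-\infty,1)$,
where $F$ is real. Proposition \ref{omit}(i), applied with all $t$, shows that
$F$ is finite and not real on the upper edge of $(1,\infty)$. So $\theta$
extends continuously to this edge and has a constant strict sign there.

A bounded harmonic function is the Poisson integral of its boundary values.
Thus $\theta\ne0$ in the upper half-plane, and by symmetry $F$ is real only
on $(-\infty,1)$. It follows that $F'\ne0$ on this interval, for near a
critical point $F$ would also take real values off the real axis. So $F$ is
strictly monotone on $(-\infty,1)$, with a nonvanishing derivative, and the
theorem follows.
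\end{proof}

\section{Concluding remarks}

The proof never needs to know which families are exceptional; a list is given
in \cite[Proposition 3]{gi}. The Morse coordinate also shows quickly that such
families exist. Suppose that all critical points of $P$ are real and that
$x_c$ is the largest one. The algebraic function $\varphi$ can be singular
only where its value is a critical point, and hence only on the axes of the
$X$-plane. There is no singularity on $(-1,\infty)$. Along the imaginary
half-axes and the edges of $(-\infty,-1)$, the point $\varphi(X)$ leaves $\R$
on an arc where $P$ is real and strictly monotone. Such an arc cannot return
to $\R$, since $\Im P$ would then vanish on the boundary of a bounded domain.
So Proposition \ref{phi}(i) holds. Consequently the integrals
$$\int_{\delta(h)}x^jy^{2k+1}dx
=2\int_{-\sqrt h}^{\sqrt h}\varphi^j\varphi'\,(h-X^2)^{k+1/2}\,dX$$
continue to $\D$ and across the edges of the cut. They span the integrals of
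all polynomial one-forms, so the family is exceptional.

Finally, the degree five matters mainly in Lemma \ref{key}, where it
guarantees that $L$ contains at most one root besides $a$. With more roots
the branches of $\Phi$ would differ by several independent periods, and in
general no function $E$ as in $(*)$ would be available.

\end{document}
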